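\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\head}[1]{\vskip.1in\noindent{\bf #1}\ }
\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Risk Bound for\\[3pt]
Augmented Sparse Principal Component Analysis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Paul and Johnstone (2012) introduced a two-stage coordinate selection estimator
for the $l^q$-sparse eigenvectors of a spiked covariance matrix. Their main
theorem bounds its maximal risk. We give a short, self-contained proof of that
theorem for the same estimator and tuning constants, keeping the sharp constant
in the parametric term. The proof leaves out one coordinate at a time to analyze
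the selection, and then works in a single non-random subspace. It yields
explicit constants, allows the dimension to grow at any subexponential rate, and
places no upper limit on the spikes.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) can be inconsistent when the dimension $N$ is
comparable to the sample size $n$. If the leading population eigenvectors are
sparse, consistency is restored by keeping only the coordinates of large sample
variance (Johnstone and Lu (2009)), but the resulting rate is not optimal. The
\textit{augmented sparse PCA} (ASPCA) scheme of Paul and Johnstone (2012),
hereafter PJ, adds the coordinates that correlate with the preliminary principal
components. Their Theorem 3 bounds its risk, and shows that it attains the
minimax rate in a sparse regime.

The proof in PJ is long. It encloses each selected set between two non-random
sets, expands the first order error into five main terms and a remainder, and
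controls these by a series of lemmas on quadratic forms over random index sets.
The central step, the analysis of the second selection, is deferred to a separate
technical note, which we have not seen. Birnbaum, Johnstone, Nadler and Paul
(2013) describe the scheme again and postpone its analysis. We know of no other
proof. Comparable rates have been obtained for different estimators: by Vu and
Lei (2012) for $l^q$-constrained PCA, by Ma (2013) for iterative thresholding, and
by Cai, Ma and Wu (2013) for subspace estimators that split or randomize the
data. These results do not bound the risk of ASPCA, and they hold up to constant
or logarithmic factors, whereas the parametric term of PJ has constant one.

This paper proves the theorem of PJ, as Theorem 1 below, using only standard
Gaussian tail bounds and linear algebra. There are three simplifications.
\begin{itemize}
\item \textit{Second selection :} Its statistic is the squared length of a
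  projection of one row of the data matrix. If the row was not selected at the
  first stage, deleting it does not change the projection. So one chi-square
  bound controls the noise.
\item \textit{Final eigen-analysis :} The selected coordinates and the true
  eigenvectors lie in a non-random subspace on which ordinary PCA is consistent.
  There a single identity, (\ref{eq:identity}), reduces the error to the PCA
  error and the omitted part of the eigenvector. No lemma on random index sets
  is needed.
\item \textit{Number of components :} It need not be estimated consistently. It
  is enough that the estimate is not too small and is $o(\log(n\vee N))$.
\end{itemize}

Several ingredients are borrowed. The first stage is bracketed as in Johnstone
and Lu (2009) and PJ, and first order perturbation is used as in PJ. Confining
the analysis to a non-random set of coordinates is also the strategy of Ma
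(2013). Leaving out a row is a familiar device; see for example Abbe, Fan, Wang
and Zhong (2020). Its closest relatives in this problem are the conditional bound
stated as Lemma 8 of PJ, and the reduction to regression of Cai, Ma and Wu (2013),
who create independence by adding noise.

\section{Model}

Let $M\geq1$ be fixed and let $N=N(n)\to\infty$. The observations are the
columns of the $N\times n$ matrix
\begin{equation}\label{eq:model}
\bX=\theta\Lambda^{1/2}V^T+\bZ .
\end{equation}
Here $\theta=[\theta_1:\ldots:\theta_M]$ has orthonormal columns, $\Lambda$ is
diagonal with entries $\lambda_1>\ldots>\lambda_M>0$, and all entries of $V$
($n\times M$) and $\bZ$ are independent $N(0,1)$. This is assumption {\bf BA} of
PJ. The population and sample covariance matrices are
$$
\Sigma=\bI+\Gamma,\quad\mbox{where }\Gamma=\theta\Lambda\theta^T,
\qquad\mbox{and}\qquad \bS=\tfrac1n\bX\bX^T .
$$
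The loss between unit vectors is $L(a,b)=2(1-|\langle a,b\rangle|)$. For fixed
$0<q<2$ and for $C_1,\ldots,C_M\geq1$, the parameter space
$\Theta=\Theta_q^M(C_1,\ldots,C_M)$ consists of all such $\theta$ with
$\sum_k|\theta_{\mu k}|^q\leq C_\mu^q$ for every $\mu$. The $\lambda_\mu$ and
$C_\mu$ may vary with $n$. Put
$$
n_*=n\vee N,\qquad t=\sqrt{\frac{\log n_*}{n}},\qquad
h(\lambda)=\frac{\lambda^2}{1+\lambda},\qquad
g(\lambda,\lambda')=\frac{(\lambda-\lambda')^2}{(1+\lambda)(1+\lambda')}.
$$

\section{Estimation scheme}

The scheme of PJ has tuning constants
$\gamma_1,\overline\gamma_1,\gamma_1',\gamma_2,\kappa$. Write
$I(\gamma)=\{k:\bS_{kk}>1+\gamma t\}$. Eigenvectors of a principal submatrix
$\bS_{AA}$ are always normalized, and extended by zeros to $\mathbb R^N$.
\begin{itemize}
\item[$1^o$] Form $\widehat I_1=I(\gamma_1)$,
  $\overline I=I(\overline\gamma_1)$ and $I'=I(\gamma_1')$.
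\item[$2^o$] Let $\widehat M$ be the number of eigenvalues of
  $\bS_{\overline I\,\overline I}$ above $1+\alpha_n$, where, with $m=|I'|$,
  \begin{equation}\label{eq:alpha}
  n(1+\alpha_n)=(\sqrt n+\sqrt m)^2+6\sqrt{(n\vee m)\log(n\vee m)} .
  \end{equation}
\item[$3^o$] Let $\widehat\ell_1\geq\widehat\ell_2\geq\ldots$ be the eigenvalues
  of $\bS_{\widehat I_1\widehat I_1}$, with eigenvectors $f_1,f_2,\ldots$. Obtain
  $\widehat I$ by adding to $\widehat I_1$ every $k\notin\widehat I_1$ with
  $T_k>\gamma_{2,n}^2$, where
  $$
  T_k=\sum_{i\leq\widehat M}\frac{(\bS f_i)_k^2}{\widehat\ell_i},\qquad
  \gamma_{2,n}=\gamma_2\Big(t+\kappa^{-1}\sqrt{\widehat M/n}\Big).
  $$
\item[$4^o$] For $\nu\leq\widehat M$, let $\widehat\theta_\nu$ be the $\nu$-th
  eigenvector of $\bS_{\widehat I\widehat I}$.
\end{itemize}
For $\nu>\widehat M$, $\widehat\theta_\nu$ may be any unit vector. PJ also
describe a final thresholding step, but their theorem concerns
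$\widehat\theta_\nu$. We assume
\begin{equation}\label{eq:tuning}
\gamma_1'\geq3,\qquad \overline\gamma_1\geq\gamma_1'+6,\qquad
3\leq\gamma_1\leq\overline\gamma_1,\qquad\gamma_2>2,\qquad\kappa>0 .
\end{equation}
This includes their choice $\gamma_1'=3$, $\overline\gamma_1=9$, $\gamma_1=4$,
$\kappa>2$, $\gamma_2=\sqrt{3/2}\,\kappa$. Since $\overline I\subset\widehat I_1$,
interlacing of eigenvalues gives $\widehat\ell_i>1$ for all $i\leq\widehat M$.

\section{Rates of convergence}

\subsection{Sufficient conditions for convergence}

The conditions are as follows, as $n\to\infty$.
\begin{itemize}
\item[{\bf C1}] $\lambda_\mu/\lambda_1\to\rho_\mu$, where
  $1=\rho_1>\ldots>\rho_M>0$.
\item[{\bf C2$'$}] $t\to0$.
\item[{\bf C3$'$}] $\rho_q(C)(t/\lambda_1)^{1-q/2}\to0$, where
  $\rho_q(C)=\sum_\mu\rho_\mu^{q/2}C_\mu^q$.
\end{itemize}
Condition {\bf C2} of PJ requires $\log N\asymp\log n$ and
$(\log n)^2/(n\lambda_1^2)\to0$. Their {\bf C3} is {\bf C3$'$} with $\log N$ in
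place of $\log n_*$. Together these imply {\bf C2$'$} and {\bf C3$'$}.

\subsection{Statement of the result}

\head{Theorem 1:}\textit{Assume (\ref{eq:model}), (\ref{eq:tuning}), {\bf C1},
{\bf C2$'$} and {\bf C3$'$}. Let $\delta=(\gamma_2-2)/3$, $K=(2\gamma_2)^{2-q}$
and $K'=\delta^{-q}/K$. Then, for $\nu=1,\ldots,M$,
$$
\sup_{\theta\in\Theta}\E L(\widehat\theta_\nu,\theta_\nu)\leq(1+o(1))\,\beta_\nu,
$$
where
$$
\beta_\nu=K\left(C_\nu^q+K'\rho_\nu^{-q}\frac{\rho_q(C)}{\log n_*}\right)
\left(\frac{\log n_*}{nh(\lambda_\nu)}\right)^{1-q/2}
+\sum_{\mu\neq\nu}\frac1{ng(\lambda_\mu,\lambda_\nu)} .
$$}

\head{Remark :}The requirement $\rho_M>0$ is implicit in PJ, whose bound for
$\nu=M$ contains $\rho_M^{-q}$. It cannot be dropped even for $\nu<M$. Take $M=2$,
$N=n$, $q=1/2$, $\lambda_1=n$, $\lambda_2=n^{3/4}$, $C_1=2$ and $C_2^q=N$. Let
$\theta_1$ be a coordinate vector and let $\theta_2$ be constant on the other
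coordinates. With probability $1-o(1/n)$ every coordinate is selected and
$\widehat\theta_1$ is the ordinary PCA estimator. By Theorem 1 of PJ its risk is
of order $1/n$, while $\beta_1=O(n^{-5/4})$.

\subsection{Lower bound on the minimax risk}

For completeness we record the lower bounds of Theorem 2 of PJ, up to the values
of the constants. They are proved in Section \ref{sec:lower} and play no part in
the proof of Theorem 1.

\head{Proposition 1:}\textit{Let $0<C_0\leq1$ and $C_\mu^q\geq1+C_0^q$ for all
$\mu$. Let $R_\nu^*$ be the minimax risk for $\theta_\nu$ over $\Theta$. For any
integer $16\leq d\leq N-M$, with $\tau^2=\log d/(4nh(\lambda_\nu))$,
$$
R_\nu^*\geq\tfrac18\min\big\{C_0^2,\ (N-M)\tau^2/d,\ (C_\nu^q-1)\tau^{2-q}\big\}.
$$
Moreover $R_\nu^*\geq\frac18\min\{C_0^2,\,1/(ng(\lambda_\mu,\lambda_\nu))\}$ for
every $\mu\neq\nu$.}

\vskip.1in
The choice $d=16$ gives the bounds of PJ that have no logarithm. If
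$C_\nu^q(nh(\lambda_\nu)/\log N)^{q/2}=O(N^{1-\alpha})$ for some $0<\alpha<1$, take
$d=\lfloor N^\alpha\rfloor$. The rate in Theorem 1 is then optimal, provided that
$C_0$ is fixed, the $C_\mu$ are comparable and $\log N\asymp\log n_*$.

\section{Proof of Theorem 1}

All tail bounds are collected in one event $G$ in Section \ref{sec:event}.
Sections \ref{sec:first}--\ref{sec:risk} bound the loss on $G$, and Section
\ref{sec:complete} treats the complement.

\subsection{Notation}

Throughout, $n$ is sufficiently large. This threshold, and all $o$ and $O$
bounds, are non-random and uniform in $\theta\in\Theta$. For matrices,
$\|\cdot\|$ is the operator norm and $s_i(\cdot)$ is the $i$-th largest singular
value, taken to be zero beyond the rank. $\Pi_A$ is the orthogonal projection on a
set of coordinates, or on a subspace, $A$. The $k$-th rows of $\bX$ and $\bZ$,
as vectors in $\mathbb R^n$, satisfy
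$$
x_k=Va_k+z_k,\qquad a_k=(\sqrt{\lambda_\mu}\,\theta_{\mu k})_{\mu\leq M}.
$$
Put $\zeta_k=\|a_k\|^2$, $h_\mu=h(\lambda_\mu)$, $\eta=\lambda_1/(1+\lambda_1)$, and
$$
H_\nu=\sum_{\mu\neq\nu}\frac{\theta_\mu\theta_\mu^T}{\lambda_\mu-\lambda_\nu}
-\frac{\bI-\theta\theta^T}{\lambda_\nu},
$$
which is the pseudo-inverse of $\Gamma-\lambda_\nu\bI$. By {\bf C1},
$\lambda_\mu\asymp\lambda_1$, $h_\mu\asymp h_1$, $C_\mu^q=O(\rho_q(C))$ and
$\|H_\nu\|=O(1/\lambda_1)$. Since $\rho_q(C)\geq1$, {\bf C3$'$} gives
$t=o(\lambda_1)$, and hence $t=o(\eta)$ by {\bf C2$'$}. As $h_1=\eta\lambda_1$,
$$
r:=\rho_q(C)(t^2/h_1)^{1-q/2}\to0 .
$$
Define the non-random objects
\begin{gather*}
D=\{k:\eta\zeta_k>\delta^2t^2\},\qquad D_0=\{k:\zeta_k>(\gamma_1'+3)t\},\\
\epsilon=\sqrt{(|D|+M)/n}+3t,\qquad j=\lceil4\log n_*/\log n\rceil=o(\log n_*).
\end{gather*}
Let $F$ be the span of $\theta_1,\ldots,\theta_M$ and the coordinate vectors
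indexed by $D$.

Sparsity is used through two inequalities. For $u>0$,
\begin{equation}\label{eq:tail}
\sum_{k:\,\theta_{\mu k}^2\leq u}\theta_{\mu k}^2\leq C_\mu^qu^{1-q/2};
\end{equation}
and, by subadditivity of $x\mapsto x^{q/2}$,
\begin{equation}\label{eq:size}
|D|\leq\sum_k\Big(\frac{\eta\zeta_k}{\delta^2t^2}\Big)^{q/2}
\leq(1+o(1))\,\delta^{-q}\rho_q(C)(h_1/t^2)^{q/2}.
\end{equation}
Thus $|D|/(nh_1)=O(r/\log n_*)$, and so
$\epsilon^2=o(h_1)=o(\lambda_1\wedge\lambda_1^2)$.

\subsection{An event of high probability}\label{sec:event}

Let $P_k$ project $\mathbb R^n$ on the leading $M+j$ right singular vectors of
$\Pi_{\widehat I_1\setminus\{k\}}\bX$, or on its row space if its rank is smaller.
Nonzero singular values are almost surely distinct, so this is unambiguous. Let
$G$ be the event that the following hold.
\begin{itemize}
\item[(G1)] $|\bS_{kk}/(1+\zeta_k)-1|\leq2.9\,t$ for all $k$.
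\item[(G2)] $\|\frac1nV^TV-\bI\|\leq5t$, \
  $\|\Pi_F(\frac1n\bZ\bZ^T-\bI)\Pi_F\|\leq2\epsilon+\epsilon^2$, \ and
  $\|\Pi_F\bZ V\|\leq\epsilon\sqrt n\,\|V\|$.
\item[(G3)] $s_j(\Pi_{D_0}\bZ)\leq\sqrt n+\sqrt{|D_0|}+\sqrt{\log n}$.
\item[(G4)] $\|P_kz_k\|\leq(2+\delta)t\sqrt n$ for all $k$.
\end{itemize}
Lemmas 1 and 2 of the Appendix show that
\begin{equation}\label{eq:G}
\Prob(G^c)=o(1/n_*).
\end{equation}
Indeed, $n\bS_{kk}/(1+\zeta_k)\sim\chi^2_n$ and $2\sqrt{2.1}<2.9$. So Lemma 2 with
$x=2.1\log n_*$ shows that (G1) fails with probability at most $2n_*^{-1.1}$.

For (G2), use Lemma 1 with $x=2\sqrt{\log n_*}$, in an orthonormal basis of $F$.
For its third bound, condition on $V$, and let the columns of $U$ be an
orthonormal basis of the range of $V$. Then $\Pi_F\bZ U$ is a standard Gaussian
matrix of size $\dim F\times M$. For (G3), use Lemma 1(a) with $i=j$ and
$x=\sqrt{\log n}$. Both (G2) and (G3) fail with probability $O(n_*^{-2})$.

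Finally, whether a row belongs to $\widehat I_1$ depends on that row alone. Hence
$P_k$ is a function of $(x_i)_{i\neq k}$ and is \textit{independent of} $z_k$.
Given $P_k$, $\|P_kz_k\|$ is the length of a standard Gaussian vector of dimension
at most $M+j=o(\log n_*)$. Lemma 1(a) with $x=(2+\delta/2)\sqrt{\log n_*}$ shows
that (G4) fails with probability at most $Nn_*^{-2-\delta}$. This proves
(\ref{eq:G}).

\subsection{First stage coordinate selection}\label{sec:first}

From here through (\ref{eq:loss}), suppose that $G$ occurs. Put
$W=\Pi_F(\bS-\Sigma)\Pi_F$. Substituting (\ref{eq:model}) and using (G2),
\begin{equation}\label{eq:W}
\begin{split}
\|W\|&\leq5t\lambda_1+4\epsilon\sqrt{\lambda_1}+2\epsilon+\epsilon^2=o(\lambda_1),\\
\|\tfrac1n\Pi_F\bX V-\theta\Lambda^{1/2}\|
&\leq5t\sqrt{\lambda_1}+2\epsilon=o(\sqrt{\lambda_1}).
\end{split}
\end{equation}
By (G1), for each fixed $\gamma\geq3$,
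$$
\{k:\zeta_k>(\gamma+2.95)t\}\subset I(\gamma)\subset\{k:\zeta_k>(\gamma-2.95)t\}.
$$
Since $t=o(\eta)$, it follows that $\overline I\subset D_0\subset I'\subset D$ and
$\widehat I_1\subset D$.

Consider any set $A$ with $\overline I\subset A\subset D$, and put
$$
\widehat\Gamma_A=\Pi_A(\bS-\bI)\Pi_A=\Pi_A(\Gamma+W)\Pi_A .
$$
For $k\notin A$ we have $\lambda_\mu\theta_{\mu k}^2\leq(\overline\gamma_1+3)t$. So
$\|\Pi_{A^c}\theta\|=o(1)$ by (\ref{eq:tail}) and {\bf C3$'$}, and
$$
\|\widehat\Gamma_A-\Gamma\|\leq2\lambda_1\|\Pi_{A^c}\theta\|+\|W\|=o(\lambda_1).
$$
By Weyl's inequality the $M$ largest eigenvalues of $\widehat\Gamma_A$ are
$\lambda_\mu+o(\lambda_1)$. Being positive, they come from the block
$\bS_{AA}-\bI$. Apply Lemma 3, noting that $H_\mu\Gamma\theta_\mu=0$. For
$\mu\leq M$, the $\mu$-th eigenvalue and eigenvector of $\bS_{AA}$ then satisfy,
uniformly in $A$,
\begin{equation}\label{eq:A}
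\ell_\mu^A=1+\lambda_\mu+o(\lambda_1),\qquad
L(f_\mu^A,\theta_\mu)^{1/2}\leq(1+o(1))\|H_\mu\widehat\Gamma_A\theta_\mu\|=o(1).
\end{equation}

Next we show that
\begin{equation}\label{eq:M}
M\leq\widehat M<M+j .
\end{equation}
Since $I'\subset D$, we have
$\alpha_n\leq2\epsilon+\epsilon^2+6t(1\vee\epsilon)=o(\lambda_1)$. So (\ref{eq:A})
with $A=\overline I$ gives the first inequality. Since $\bX-\bZ$ has rank at most
$M$ and $\overline I\subset D_0\subset I'$, (G3) gives
$$
s_{M+j}(\Pi_{\overline I}\bX)^2\leq s_j(\Pi_{D_0}\bZ)^2
\leq(\sqrt n+\sqrt m+\sqrt{\log n})^2\leq n(1+\alpha_n),
$$
which is the second.

\subsection{Second stage coordinate selection}

The vectors $\bX^Tf_i/(n\widehat\ell_i)^{1/2}$, $i\leq\widehat M$, are the leading
right singular vectors of $\Pi_{\widehat I_1}\bX$. Let $P$ project on their span.
Then $T_k=\|Px_k\|^2/n$. If $k\notin\widehat I_1$, then
$\widehat I_1\setminus\{k\}=\widehat I_1$, so by (\ref{eq:M}) the range of $P$ lies
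in that of $P_k$. Hence (G4) gives
\begin{equation}\label{eq:T}
\big|\sqrt{T_k}-\|PVa_k\|/\sqrt n\,\big|\leq(2+\delta)t=(\gamma_2-2\delta)t,
\qquad k\notin\widehat I_1 .
\end{equation}
As $f_i\in F$, the signal term is
$$
\tfrac1n\|PVa_k\|^2=\sum_{i\leq\widehat M}
\widehat\ell_i^{\,-1}\big\langle f_i,\tfrac1n\Pi_F\bX Va_k\big\rangle^2 .
$$
The right side is at most $(1+o(1))\lambda_1\zeta_k$, by $\widehat\ell_i>1$,
Bessel's inequality and (\ref{eq:W}). The left side is at most $(1+5t)\zeta_k$, by
(G2). By (\ref{eq:W}), and (\ref{eq:A}) with $A=\widehat I_1$, the summand with
$i=\mu\leq M$ equals $h_\mu\theta_{\mu k}^2+o(\eta)\zeta_k$. Since
$\lambda_1\wedge1\leq2\eta$ and $\eta\zeta_k\asymp\sum_\mu h_\mu\theta_{\mu k}^2$,
these facts give
\begin{equation}\label{eq:signal}
(1-o(1))\sum_\mu h_\mu\theta_{\mu k}^2\leq\tfrac1n\|PVa_k\|^2\leq4\eta\zeta_k .
\end{equation}

If $k\notin D$, then $k\notin\widehat I_1$, and (\ref{eq:T}) and (\ref{eq:signal})
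give $\sqrt{T_k}\leq\gamma_2t\leq\gamma_{2,n}$. So $k$ is not selected. If
$k\notin\widehat I$, then $\sqrt{T_k}\leq\gamma_{2,n}=(\gamma_2+o(1))t$ by
(\ref{eq:M}), and the same two displays give
$h_\mu\theta_{\mu k}^2\leq(2\gamma_2t)^2$ for all $\mu$. With (\ref{eq:tail}), we
conclude that
\begin{equation}\label{eq:selected}
\overline I\subset\widehat I\subset D,\qquad
\|\Pi_{\widehat I^c}\theta_\mu\|^2\leq KC_\mu^q(t^2/h_\mu)^{1-q/2}=O(r),
\quad\mu\leq M .
\end{equation}

\subsection{Perturbation analysis}\label{sec:risk}

Write $W\theta_\nu=\theta w+y$, with $w\in\mathbb R^M$ and $\theta^Ty=0$. The
vectors $w$ and $y$ are defined without reference to the selection. Put
$$
\Pi=\Pi_{\widehat I},\qquad B=(\bI-\Pi)\theta,\qquad b=(\bI-\Pi)\theta_\nu,
\qquad p=\Pi y-\lambda_\nu b,
$$
and $R=\|H_\nu\theta w\|^2+\|y\|^2/\lambda_\nu^2+\|b\|^2$. Expanding
$\Pi(\Gamma+W)(\theta_\nu-b)$ gives
\begin{equation}\label{eq:identity}
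\widehat\Gamma_{\widehat I}\theta_\nu
=\lambda_\nu\theta_\nu+\theta w+p-Bw-\Pi(\Gamma+W)b .
\end{equation}
We have $\Gamma b=\theta\Lambda B^Tb$ and $\theta^Tp=-B^T(y+\lambda_\nu b)$. Also
$\|B\|=O(\sqrt r)=o(1)$ and $\|W\|=o(\lambda_1)$. So both $(\Gamma+W)b$ and
$\theta^Tp$ have norm $o(\lambda_1)\sqrt R$. Therefore
$H_\nu\widehat\Gamma_{\widehat I}\theta_\nu$ equals
$$
H_\nu\theta w-\lambda_\nu^{-1}(\bI-\theta\theta^T)p
$$
up to a vector of norm $o(1)\sqrt R+O(\sqrt r/\lambda_1)\|w\|$. The two displayed
terms are orthogonal, and $\|p\|^2\leq\|y\|^2+\lambda_\nu^2\|b\|^2$ because $\Pi y$
and $b$ have disjoint supports. By (\ref{eq:A}) with $A=\widehat I$,
\begin{equation}\label{eq:loss}
L(\widehat\theta_\nu,\theta_\nu)^{1/2}\leq(1+o(1))\sqrt R
+O(\sqrt r/\lambda_1)\|w\|\qquad\mbox{on }G .
\end{equation}

The moments of $w$ and $y$ can be computed without restriction to $G$. Complete
$\theta_1,\ldots,\theta_M$ to an orthonormal basis of $F$. This adds at most $|D|$
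vectors, each an eigenvector of $\Sigma$ with eigenvalue 1. Take a basis vector
other than $\theta_\nu$, with eigenvalue $\ell$. The coordinate of $W\theta_\nu$
along it is an average of $n$ products of independent centered normals, and has
second moment $\ell(1+\lambda_\nu)/n$. Along $\theta_\nu$ the second moment is
$2(1+\lambda_\nu)^2/n$. Hence
$$
\E\|H_\nu\theta w\|^2=\sum_{\mu\neq\nu}\frac1{ng(\lambda_\mu,\lambda_\nu)},\qquad
\frac{\E\|y\|^2}{\lambda_\nu^2}\leq\frac{|D|}{nh_\nu},\qquad
\frac{\E\|w\|^2}{\lambda_1^2}=O\Big(\frac1{n\eta^2}\Big).
$$
By (\ref{eq:size}) and $h_1/h_\nu\leq(\lambda_1/\lambda_\nu)^2$,
$$
\frac{|D|}{nh_\nu}\leq(1+o(1))\,\delta^{-q}\rho_\nu^{-q}
\frac{\rho_q(C)}{\log n_*}\Big(\frac{t^2}{h_\nu}\Big)^{1-q/2}.
$$
Together with the bound (\ref{eq:selected}) on $\|b\|^2$, this gives
$\E R\mathbf 1_G\leq(1+o(1))\beta_\nu$. Since $t=o(\eta)$, the last term of
(\ref{eq:loss}) has second moment $o(r/\log n_*)=o(\beta_\nu)$. By Minkowski's
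inequality,
$$
\E L(\widehat\theta_\nu,\theta_\nu)\mathbf 1_G\leq(1+o(1))\beta_\nu .
$$

\subsection{Completion of the proof of Theorem 1}\label{sec:complete}

It remains to show that $G^c$ contributes $o(\beta_\nu)$ to the risk. If $M\geq2$,
then $g(\lambda_\mu,\lambda_\nu)\leq\lambda_1^2/\lambda_M^2=O(1)$, so
$1/n=O(\beta_\nu)$. The claim follows from $L\leq2$ and (\ref{eq:G}).

If $M=1$, then $\beta_1$ can be smaller than any power of $n$, since $\lambda_1$ is
not bounded above. Here we use a crude bound that holds on $G^c$ as well. Put
$$
\sigma=\sqrt{\lambda_1}\|V\|,\qquad Y=(\sqrt{5n_*}+\|\bZ\|)/\sigma,\qquad
\omega^2=C_1^qY^{2-q}.
$$
We claim that $L(\widehat\theta_1,\theta_1)\leq72\,\omega^2$. This is trivial unless
$\omega<1/3$, in which case $Y\leq\omega$. For $k\notin\overline I$ we have
$\sigma|\theta_{1k}|\leq\|x_k\|+\|z_k\|\leq\sigma Y$. So, by (\ref{eq:tail}), every
$A\supset\overline I$ satisfies
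$$
\|\Pi_A\bX-\sqrt{\lambda_1}\theta_1V^T\|
\leq\|\bZ\|+\sigma\|\Pi_{A^c}\theta_1\|\leq2\sigma\omega,
$$
and hence $\|\Pi_A\bX\|>\sigma/3>\sigma Y\geq\sqrt{5n_*}$. By (\ref{eq:alpha}),
$n(1+\alpha_n)\leq5n_*$, so the case $A=\overline I$ gives $\widehat M\geq1$. Thus
$\widehat\theta_1$ is the leading left singular vector of $\Pi_{\widehat I}\bX$, and
$$
\sin\angle(\widehat\theta_1,\theta_1)\leq
\frac{\|(\bI-\theta_1\theta_1^T)\Pi_{\widehat I}\bX\|}{\|\Pi_{\widehat I}\bX\|}
\leq6\omega .
$$
The claim follows because $L\leq2\sin^2\angle$.

For each fixed $c>0$, $\E\|\bZ\|^c=O(n_*^{c/2})$ by Lemma 1(a), and
$\E\|V\|^{-c}=O(n^{-c/2})$ because $\|V\|^2\sim\chi_n^2$. By independence,
$\E Y^c=O((n_*/(n\lambda_1))^{c/2})$. H\"older's inequality and (\ref{eq:G}) now give
$$
\E\,\omega^2\mathbf 1_{G^c}
\leq C_1^q\big(\E Y^{2(2-q)/q}\big)^{q/2}\,\Prob(G^c)^{1-q/2}
=o\big(C_1^q(n\lambda_1)^{-(1-q/2)}\big).
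$$
This is $o(\beta_1)$, since $h_1\leq\lambda_1$. Theorem 1 is proved.\hfill$\Box$

\section{Appendix}

\subsection{Deviation of singular values and quadratic forms}

\head{Lemma 1:}\textit{Let $\Xi$ be a $k\times l$ matrix of independent $N(0,1)$
entries, and let $x>0$.
\begin{itemize}
\item[(a)] $\Prob(s_i(\Xi)>\sqrt k+\sqrt l+x)\leq e^{-ix^2/2}$ for every integer
  $i\geq1$.
\item[(b)] With $u=(\sqrt k+x)/\sqrt l$,
  $\Prob(\|\frac1l\Xi\Xi^T-\bI\|>2u+u^2)\leq2e^{-x^2/2}$.
\end{itemize}}

\noindent{\bf Proof :} We quote three classical facts (Davidson and Szarek (2001);
see also Vershynin (2012), Theorem 5.32, Proposition 5.34 and Corollary 5.35).
First, $\E s_1(\Xi)\leq\sqrt k+\sqrt l$. Second, a $c$-Lipschitz function of a
standard Gaussian vector exceeds its mean by more than $x$ with probability at
most $e^{-x^2/(2c^2)}$. Third, $\Prob(s_k(\Xi)<\sqrt l-\sqrt k-x)\leq e^{-x^2/2}$ if
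$k\leq l$.

The norm $(s_1+\ldots+s_i)/i$ lies between $s_i$ and $s_1$, and is at most
$i^{-1/2}$ times the Frobenius norm. So the first two facts give (a). Part (b)
follows from (a) with $i=1$ and the third fact. When $k>l$ we have $u>1$, and no
lower bound on singular values is needed.\hfill$\Box$

\vskip.1in The next bound follows from Lemma 1 of Laurent and Massart (2000).

\head{Lemma 2:}\textit{For $x>0$,
$\Prob(|\chi_n^2-n|>2\sqrt{nx}+2x)\leq2e^{-x}$.}

\subsection{Perturbation of an eigenvector}

This is a one-sided form of the classical first order expansion (Kato (1980);
compare Lemma 6 of PJ).

\head{Lemma 3:}\textit{Let $\Gamma$ and $E$ be symmetric. Suppose that the
$\nu$-th largest eigenvalue $\lambda$ of $\Gamma$ is simple, with unit eigenvector
$v$, and let $H$ be the pseudo-inverse of $\Gamma-\lambda\bI$. If
$\Delta=2\|H\|\|E\|<1$, then the $\nu$-th unit eigenvector $\widehat v$ of
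$\Gamma+E$ satisfies $L(\widehat v,v)^{1/2}\leq\|HEv\|/(1-\Delta)$.}

\head{Proof :}Choose the sign so that $\widehat v=cv+u$, with $c\geq0$ and
$u\perp v$. Its eigenvalue $\widehat\lambda$ satisfies
$|\widehat\lambda-\lambda|\leq\|E\|$. Applying $H$ to
$(\Gamma-\lambda\bI)u=(\widehat\lambda-\lambda)\widehat v-E\widehat v$ gives
$$
u=(\widehat\lambda-\lambda)Hu-HEu-cHEv .
$$
So $(1-\Delta)\|u\|\leq c\|HEv\|$, and in particular $c>0$. Finally,
$L(\widehat v,v)=2(1-c)\leq(1-c^2)/c^2=\|u\|^2/c^2$.\hfill$\Box$

\subsection{Proof of Proposition 1}\label{sec:lower}

The argument combines the standard methods of Assouad, Fano and Le Cam (see Yu
(1997)). The perturbation of a coordinate vector and the two-point rotation are
those of PJ. Their sphere packings are replaced by the prior with one spike per
block, familiar from the sparse normal means problem.

Let $\Sigma'$ arise from $\Sigma$ by a rotation through an angle $\phi$ in the
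plane of two eigenvectors, with eigenvalues $1+\lambda$ and $1+\lambda'$. The
Kullback-Leibler divergence between the two laws of $\bX$ is
$$
\tfrac n2\,\mathrm{tr}\big((\Sigma')^{-1}\Sigma-\bI\big)
=\tfrac n2\,g(\lambda,\lambda')\sin^2\phi .
$$
Note that $g(\lambda,0)=h(\lambda)$.

If $\tau>C_0$, put $a=C_0$ and $J=1$. Otherwise put $a=\tau$ and
$$
J=\big\lfloor\min\{a^{-2},\,(N-M)/d,\,(C_\nu^q-1)a^{-q}\}\big\rfloor\geq1 .
$$
Choose $J$ disjoint blocks of size $d$ in $\{M+1,\ldots,N\}$, and draw $k_i$
uniformly from the $i$-th block, independently. With $e_k$ the coordinate vectors,
set $\theta_\mu=e_\mu$ for $\mu\neq\nu$ and
$\theta_\nu=\sqrt{1-Ja^2}\,e_\nu+a\sum_ie_{k_i}$. Then $\theta\in\Theta$. Changing
one $k_i$ gives divergence at most $nh(\lambda_\nu)a^2\leq\frac14\log d$. By Fano's
inequality, applied conditionally on the other blocks, any estimate of $k_i$ is
wrong with probability at least $1-(\frac14\log d+\log2)/\log d\geq\frac12$.

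Given any estimator $\widehat\theta_\nu$, replace its entries by their absolute
values; this does not increase the loss. Estimate $k_i$ by the position of the
largest entry in block $i$. Each wrong block contributes at least $a^2/2$ to the
loss. Hence $R_\nu^*\geq Ja^2/4$, which gives the first bound.

For the second, rotate $[e_1:\ldots:e_M]$ in the plane of $e_\mu$ and $e_\nu$, with
$\sin^2\phi=\min\{C_0^2,1/(ng(\lambda_\mu,\lambda_\nu))\}$. Both parameters lie in
$\Theta$, and by Pinsker's inequality the two laws are within $\frac12$ in total
variation. Since $L^{1/2}$ obeys the triangle inequality, the two losses of any
estimate sum to at least $\frac12\sin^2\phi$. So the two risks sum to at least
$\frac14\sin^2\phi$.\hfill$\Box$

\section*{Reference}

\begin{enumerate}
\item Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020) : Entrywise eigenvector
  analysis of random matrices with low expected rank,
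  \textit{Annals of Statistics}, {\bf 48}, 1452-1474.
\item Birnbaum, A., Johnstone, I. M., Nadler, B. and Paul, D. (2013) : Minimax
  bounds for sparse PCA with noisy high-dimensional data,
  \textit{Annals of Statistics}, {\bf 41}, 1055-1084. Cited from arXiv:1203.0967.
\item Cai, T. T., Ma, Z. and Wu, Y. (2013) : Sparse PCA: optimal rates and
  adaptive estimation, \textit{Annals of Statistics}, {\bf 41}, 3074-3110.
\item Davidson, K. R. and Szarek, S. J. (2001) : Local operator theory, random
  matrices and Banach spaces, in \textit{Handbook of the Geometry of Banach
  Spaces}, {\bf 1}, 317-366, Elsevier.
\item Johnstone, I. M. and Lu, A. Y. (2009) : On consistency and sparsity for
  principal components analysis in high dimensions,
  \textit{Journal of the American Statistical Association}, {\bf 104}, 682-693.
\item Kato, T. (1980) : \textit{Perturbation Theory for Linear Operators},
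  Springer-Verlag.
\item Laurent, B. and Massart, P. (2000) : Adaptive estimation of a quadratic
  functional by model selection, \textit{Annals of Statistics}, {\bf 28},
  1302-1338.
\item Ma, Z. (2013) : Sparse principal component analysis and iterative
  thresholding, \textit{Annals of Statistics}, {\bf 41}, 772-801.
\item Paul, D. and Johnstone, I. M. (2012) : Augmented sparse principal component
  analysis for high dimensional data, arXiv:1202.1242.
\item Vershynin, R. (2012) : Introduction to the non-asymptotic analysis of random
  matrices, in \textit{Compressed Sensing, Theory and Applications}, 210-268,
  Cambridge University Press.
\item Vu, V. Q. and Lei, J. (2012) : Minimax rates of estimation for sparse PCA in
  high dimensions, arXiv:1202.0786.
\item Yu, B. (1997) : Assouad, Fano, and Le Cam, in \textit{Festschrift for Lucien
  Le Cam}, 423-435, Springer-Verlag.
\end{enumerate}

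\end{document}
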